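\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[The Fujita exponent for combined nonlinearities]
{A short proof of the discontinuity of the Fujita exponent for the heat equation
with combined nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K58; 35B44; 35B33}
\keywords{Fujita exponent; gradient source; forward heat kernel; blow-up;
sign-changing solutions}

\begin{document}

\begin{abstract}
Jleli, Samet and Souplet proved that the equation $u_t-\Delta u=|u|^p+b|\nabla u|^q$
in $\R^n$, with $p>1$, $q\ge1$, $b>0$, has positive global solutions exactly when
$p>1+\frac2n$ and $q>1+\frac1{n+1}$. First, we give a short and self-contained proof
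of this theorem. Testing the equation with the forward heat kernel yields one ordinary
differential inequality, which treats both nonlinearities and both critical cases
together. Neither Fujita's theorem nor the large time theory of viscous
Hamilton--Jacobi equations is used. Next, we observe that the same argument gives
blow-up in the same range for sign-changing data with nonnegative integral. This
answers a question raised by those authors.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with the Cauchy problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t-\Delta u=|u|^p+b|\nabla u|^q &\mbox{in } (0,\infty)\times\R^n,\\[1mm]
u(0,\cdot)=u_0 &\mbox{in } \R^n,
\end{array}\right.
\end{equation}
where $n\ge1$, $p>1$, $q\ge1$, $b>0$, and $u_0$ lies in the space $BC^1(\R^n)$ of
bounded $C^1$ functions with bounded gradient. We write
$$
p_F=1+\frac2n,\qquad q_*=1+\frac1{n+1},\qquad
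G_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}.
$$
By the standard local theory (see \cite[Section 35]{QS}), problem \eqref{P} has a
unique maximal classical solution $u\in C^{1,2}((0,T)\times\R^n)$, $0<T\le\infty$,
with $u$ and $\nabla u$ bounded and continuous on $[0,\tau]\times\R^n$ for each
$\tau<T$. One says that $u$ blows up in finite time if $T<\infty$, and in that case
\begin{equation}\label{alt}
\sup_{t<T}\bigl(\|u(t)\|_\infty+\|\nabla u(t)\|_\infty\bigr)=\infty.
\end{equation}
Duhamel's formula gives $u(t)\ge G_t*u_0$, so $u>0$ for $t>0$ if $u_0\ge0$ and
$u_0\not\equiv0$. These are the only facts about \eqref{P} that our proofs take from
the literature. Let us recall what is known about its large time behavior.

Without the gradient term, \eqref{P} is the equation studied by Fujita \cite{Fu}:
\begin{itemize}
\item[$\bullet$] for $p\le p_F$, no positive solution is global (the case $p=p_F$
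was settled later, see \cite{Ha,KST,We});
\item[$\bullet$] for $p>p_F$, data lying below a small Gaussian give global positive
solutions.
\end{itemize}

Without the power term, one gets the viscous Hamilton--Jacobi equation
\begin{equation}\label{HJ}
w_t-\Delta w=b|\nabla w|^q,
\end{equation}
all of whose solutions with data in $BC^1(\R^n)$ are global. For $1\le q\le q_*$, its
positive solutions behave quite differently from those of the heat equation:
\begin{itemize}
\item[$\bullet$] their mass is unbounded (Lauren\c cot and Souplet \cite{LS});
\item[$\bullet$] they converge locally uniformly to a positive constant
(Gilding \cite{Gi}; see also \cite{BKL}).
\end{itemize}

The full problem \eqref{P} was studied by Jleli, Samet and Souplet \cite{JSS}. Their
main result, Theorem~\ref{T1} below, says that the Fujita exponent is $p_F$ for
$q>q_*$ and is infinite for $q\le q_*$. They obtain blow-up for $p\le p_F$ by
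comparison with Fujita's equation. For $q\le q_*$, they compare with \eqref{HJ}, invoke
Gilding's theorem, and then apply Kaplan's eigenfunction argument \cite{Ka} on a large
ball. For sign-changing data with nonnegative integral, a separate argument with
rescaled test functions gives them blow-up if $q>1$ and either $p\le p_F$ or
$(q-1)(np-1)\le1$. They also treat a forced version of \eqref{P}, which is not
considered here. See \cite{LZ,To,CM} for later work on quasilinear and forced
equations.

Our proof of blow-up is direct. When \eqref{P} is tested with a function $\varphi$,
the term to be controlled is $\int u(\varphi_t+\Delta\varphi)\,dx$. With the cut-off
functions of \cite{JSS}, the part $\int u\varphi_t\,dx$ is absorbed by $|u|^p$, and this
is how $p$ enters the condition on $q$. We take instead the \emph{forward} heat kernel
$\varphi=G_t$, for which
$$
\int u(\varphi_t+\Delta\varphi)\,dx=2\int u\,\Delta G_t\,dx
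=-2\int\nabla u\cdot\nabla G_t\,dx .
$$
Either nonlinearity can absorb this whole term by itself, and the two resulting
estimates have the same form. What remains is an elementary argument about one function
of time. We have not found this approach to \eqref{P} or \eqref{HJ} in the literature.
The ingredients that we do borrow are listed in Remark~\ref{credit}.

Section~\ref{S2} contains the proof of the theorem of \cite{JSS}. In Section~\ref{S3}
we extend its blow-up part to sign-changing solutions.

\section{The study of positive solutions}\label{S2}

The result to be proved is \cite[Theorem 1]{JSS}.

\begin{thm}\label{T1}
Let $n\ge1$, $p>1$, $q\ge1$, $b>0$, and let $u_0\in BC^1(\R^n)$ be nonnegative and not
identically zero.
\begin{itemize}
\item[(i)] The solution of \eqref{P} blows up in finite time whenever
\begin{equation}\label{range}
p\le p_F\quad\mbox{or}\quad q\le q_*.
\end{equation}
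\item[(ii)] If $p>p_F$ and $q>q_*$, there is $\eps=\eps(n,p,q,b)>0$ such that the
solution is positive and global whenever $u_0(x)\le\eps e^{-|x|^2/4}$ in $\R^n$.
\end{itemize}
\end{thm}

\begin{rem}\label{credit}
(i) Deriving a differential inequality for a weighted mean by Jensen's inequality is
the method of Kaplan \cite{Ka} and Fujita \cite{Fu}; the latter used the backward
kernel. For weights that do not move in time, $\int\nabla u\cdot\nabla\varphi$ is
absorbed into the gradient term in \cite{JSS,CM}. Step~2 below follows Weissler's way
of bounding the mass at $p=p_F$ \cite{We}. The use of the tail of a convergent integral
in Step~3 is the usual device for critical cases, see \cite{MP} and
\cite[proof of Theorem~2]{JSS}. A weight with bounded logarithmic gradient, as in our
case $q=1$, appears in \cite[Section~5]{La} and in earlier work cited there.

\smallskip
(ii) We claim no new idea for assertion (ii). The supersolution is the one in
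\cite{JSS}, and Proposition~\ref{comp} is the classical maximum principle. Applying it
to translates of $u$, a standard device (see e.g.\ \cite{CM}), replaces the gradient
estimate of \cite[Proposition 2.1]{JSS}.
\end{rem}

From now on, $\int$ without limits means integration in $x$ over $\R^n$, the letter $C$
stands for positive constants depending only on $n,p,q,b$, and
$$
f=|u|^p+b|\nabla u|^q,\qquad \rho(x)=\sqrt{1+|x|^2}.
$$
Note that $|\nabla\rho|\le1$ and $\Delta\rho\le n$. Let $\varphi(t,x)$ be smooth, with
$\varphi,\varphi_t,\nabla\varphi,\Delta\varphi$ decaying exponentially in $x$, locally
uniformly for $t$ in a subinterval of $[0,T)$. On that interval we have
\begin{equation}\label{test}
\frac{d}{dt}\int u\varphi=\int f\varphi+\int u(\varphi_t+\Delta\varphi),
\qquad \int u\,\Delta\varphi=-\int\nabla u\cdot\nabla\varphi .
\end{equation}
Indeed, multiply the equation by $\varphi(t,x)\chi(x/R)$, where $\chi$ is a smooth
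cut-off function equal to $1$ near $0$, integrate by parts over
$(t_1,t_2)\times\R^n$, and let $R\to\infty$. Since $u$ and $\nabla u$ are bounded, this
gives the first identity in integrated form, and its right-hand side is continuous
in $t$. The second identity is obtained in the same way.

We shall need two propositions, one for each assertion of the theorem. Neither involves
a sign condition.

\begin{prop}\label{key}
Assume \eqref{range} and $q>1$. For a global solution $u$ of \eqref{P}, set
$$
y(t)=\int u(t)\,G_t,\qquad D(t)=\int f(t)\,G_t .
$$
Then $D\ge|y|^p$, and there is $\theta\in(0,1)$ such that
\begin{equation}\label{ode}
|y'(t)-D(t)|\le C\,D(t)^\theta\,\bigl(t^{-1-n/2}\bigr)^{1-\theta},\qquad t\ge1 .
\end{equation}
\end{prop}

\begin{proof}
Since $G_t\,dx$ is a probability measure, $D\ge|y|^p$ by Jensen's inequality. Taking
$\varphi=G_t$ in \eqref{test}, we get
$$
y'-D=2\int u\,\Delta G_t=-2\int\nabla u\cdot\nabla G_t .
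$$
In the variable $\xi=x/(2\sqrt t)$,
$$
\Delta G_t=t^{-1}\bigl(|\xi|^2-\tfrac n2\bigr)G_t,\qquad
|\nabla G_t|=t^{-1/2}|\xi|\,G_t,\qquad G_t\,dx=\pi^{-n/2}e^{-|\xi|^2}d\xi .
$$
H\"older's inequality for the measure $G_t\,dx$, applied to each of the two integrals,
therefore gives
$$
|y'-D|\le Ct^{-1}D^{1/p}\qquad\mbox{and}\qquad |y'-D|\le Ct^{-1/2}D^{1/q}.
$$
Finally,
$$
p\le p_F\iff\bigl(1+\tfrac n2\bigr)\bigl(1-\tfrac1p\bigr)\le1,\qquad
q\le q_*\iff\bigl(1+\tfrac n2\bigr)\bigl(1-\tfrac1q\bigr)\le\tfrac12 .
$$
So \eqref{ode} holds with $\theta=1/p$ if $p\le p_F$, and with $\theta=1/q$ if
$q\le q_*$.
\end{proof}

\begin{prop}\label{comp}
Let $u$ solve \eqref{P} and let $0<\tau<T$. Let
$v\in C^{1,2}((0,\tau]\times\R^n)\cap C([0,\tau]\times\R^n)$ have bounded gradient and
satisfy $v_t-\Delta v\ge|v|^p+b|\nabla v|^q$. If $|u|,|v|\le M$ on $[0,\tau]\times\R^n$
and $K=pM^{p-1}$, then
$$
u-v\le e^{Kt}\,\bigl\|(u_0-v(0))_+\bigr\|_\infty\quad\mbox{in }[0,\tau]\times\R^n .
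$$
\end{prop}

\begin{proof}
Put $w=e^{-Kt}(u-v)$. As both gradients are bounded, the mean value theorem gives
$L>0$ such that $w_t-\Delta w\le L|\nabla w|$ wherever $w>0$. For $\delta>0$, the
function $W=w-\delta\bigl((n+L+1)t+\rho\bigr)$ attains its maximum over
$[0,\tau]\times\R^n$. At a positive maximum with $t>0$ we would have
$$
w>0,\qquad w_t\ge(n+L+1)\delta,\qquad \Delta w\le n\delta,\qquad|\nabla w|\le\delta,
$$
which contradicts the inequality for $w$. Hence $W\le\|w(0)_+\|_\infty$, and we let
$\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Suppose that $T=\infty$. We use twice the fact that no positive function satisfies
$z'\ge cz^p$, with $c>0$, on a half-line $[t_0,\infty)$.

If $q=1$, let $\varphi$ be the multiple of $e^{-b\rho}$ with integral $1$, and let
$Y(t)=\int u(t)\varphi$. Since $|\nabla\varphi|\le b\varphi$, \eqref{test} and Jensen's
inequality give $Y'\ge\int u^p\varphi\ge Y^p$. As $Y(0)>0$, this is impossible.

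Let now $q>1$, and let $y$ and $D$ be as in Proposition~\ref{key}.

\smallskip
\emph{Step 1: $t^{n/2}y(t)$ is bounded above.} By \eqref{ode} and Young's inequality,
there is $B>0$ such that $y'\ge\frac12D-\frac n2Bt^{-1-n/2}$ for $t\ge1$. Thus
$z(t)=y(t)-Bt^{-n/2}$ satisfies
$$
z'\ge\tfrac12D\ge\tfrac12|y|^p,\qquad t\ge1 .
$$
If $z(t_0)>0$ for some $t_0\ge1$, then $y>z>0$ and $z'\ge\frac12z^p$ on $[t_0,\infty)$,
which is impossible. Hence
\begin{equation}\label{upper}
y(t)\le Bt^{-n/2},\qquad t\ge1 .
\end{equation}

\emph{Step 2: $t^{n/2}y(t)$ controls the total source.} Fix $t>0$ and use \eqref{test}
on $[0,t]$ with $\varphi(s,\cdot)=G_{2t-s}$, for which $\varphi_s+\Delta\varphi=0$:
$$
y(t)=\int u_0\,G_{2t}+\int_0^t\!\!\int f(s)\,G_{2t-s}\,ds .
$$
Since $(8\pi t)^{n/2}G_{2t-s}\ge e^{-|x|^2/4t}$ for $0\le s\le t$, it follows that
\begin{equation}\label{duh}
(8\pi t)^{n/2}y(t)\ge\int u_0\,e^{-|x|^2/8t}
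+\int_0^t\!\!\int f(s)\,e^{-|x|^2/4t}\,ds .
\end{equation}
By monotone convergence,
\begin{equation}\label{lower}
\liminf_{t\to\infty}\,(8\pi t)^{n/2}y(t)\ge\int u_0+\int_0^\infty\!\!\int f(s)\,ds>0 .
\end{equation}
Comparing \eqref{upper} and \eqref{lower}, we see that $f\in L^1((0,\infty)\times\R^n)$
and that $y(t)\to0$ as $t\to\infty$.

\smallskip
\emph{Step 3: $t^{n/2}y(t)$ tends to zero.} As $D\ge0$, the right-hand side of
\eqref{ode} is an upper bound for $-y'$. We integrate this bound over $(t,\infty)$,
$t\ge1$, and use H\"older's inequality and $G_s\le t^{-n/2}$ for $s\ge t$:
$$
y(t)\le C\Bigl(\int_t^\infty D(s)\,ds\Bigr)^{\theta}
\Bigl(\int_t^\infty s^{-1-n/2}\,ds\Bigr)^{1-\theta}
\le Ct^{-n/2}\Bigl(\int_t^\infty\!\!\int f(s)\,ds\Bigr)^{\theta}.
$$
The last factor tends to $0$ as $t\to\infty$, because $f$ is integrable. This
contradicts \eqref{lower}, so $T<\infty$.

\medskip
(ii) The assumptions mean that the two inequalities
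$$
k(p-1)>1,\qquad k(q-1)+\tfrac q2>1
$$
hold for $k=\frac n2$. Fix $k\in(0,\frac n2)$ for which they still hold, and set
$$
v=\eps s^{-k}e^{-|\xi|^2},\qquad s=1+t,\quad \xi=\frac{x}{2\sqrt s}.
$$
Then $v_t-\Delta v=(\frac n2-k)v/s$ and $|\nabla v|=s^{-1/2}|\xi|v$. Since
$|\xi|^qe^{-(q-1)|\xi|^2}$ is bounded,
$$
v^p+b|\nabla v|^q
\le\bigl(\eps^{p-1}s^{-k(p-1)}+C\eps^{q-1}s^{-k(q-1)-q/2}\bigr)v
\le\bigl(\eps^{p-1}+C\eps^{q-1}\bigr)\frac vs .
$$
Choose $\eps\in(0,1]$ with $\eps^{p-1}+C\eps^{q-1}\le\frac n2-k$. If $u_0\le v(0)$,
Proposition~\ref{comp} yields $0<u\le v\le1$ in $(0,T)\times\R^n$. Now apply it again,
with $M=1$ and with the translate $u(t,x+h)$, $h\in\R^n$, in place of $v$. We obtain
$u(t,x)-u(t,x+h)\le e^{pt}\|\nabla u_0\|_\infty|h|$ for all $x$ and $h$, so that
$$
\|\nabla u(t)\|_\infty\le e^{pt}\|\nabla u_0\|_\infty,\qquad t<T .
$$
By \eqref{alt}, $T=\infty$.
\end{proof}

\begin{rem}
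(i) Comparison with translates bounds $\nabla u$ on any bounded time interval on which
$u$ is bounded. As $u\ge\inf u_0$, it follows from \eqref{alt} that $u$ itself is
unbounded above whenever $T<\infty$.

\smallskip
(ii) The argument also shows that a positive solution $w$ of \eqref{HJ} with
$1<q\le q_*$ does not decay, which is the essential information taken from \cite{Gi} in
\cite{JSS}. Indeed, with $w$ in place of $u$ and $f=b|\nabla w|^q$, inequality
\eqref{ode} still holds and $z$ is nondecreasing. Steps 2 and 3 rule out
\eqref{upper}, so $z(t_0)>0$ for some $t_0\ge1$. Then
$\|w(t)\|_\infty\ge y(t)\ge z(t_0)$ for all $t\ge t_0$.
\end{rem}

\section{The study of sign-changing solutions}\label{S3}

The proof above makes very little use of the sign of $u_0$, and it leads to the
following result.

\begin{thm}\label{T2}
Let $n\ge1$, $p>1$, $q\ge1$ and $b>0$ satisfy \eqref{range}. If
$u_0\in BC^1(\R^n)\cap L^1(\R^n)$, $u_0\not\equiv0$ and $\int u_0\ge0$, then the
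solution of \eqref{P} blows up in finite time.
\end{thm}

\begin{rem}
For $p>p_F$, this was proved in \cite[Theorem 2]{JSS} when $1<q\le1+\frac1{np-1}$. The
remark following that theorem asks whether such data can give global solutions when
$1+\frac1{np-1}<q\le q_*$. Theorem~\ref{T2} shows that they cannot. By
Theorem~\ref{T1}(ii), the range \eqref{range} is optimal.
\end{rem}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $T=\infty$. Since $u$ is continuous and $u_0\not\equiv0$,
\begin{equation}\label{pos}
\int u_0+\int_0^1\!\!\int|u(s)|^p\,ds>0 .
\end{equation}
If $q>1$, the sign of $u_0$ entered Steps 1--3 only in passing from \eqref{duh} to
\eqref{lower}. The first term on the right of \eqref{duh} now tends to $\int u_0$ by
dominated convergence, and the strict inequality in \eqref{lower} follows from
\eqref{pos}. So we reach the same contradiction.

If $q=1$, let $0<\delta\le b$ and $Y(t)=\int u(t)e^{-\delta\rho}$. As before,
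$Y'\ge\int|u|^pe^{-\delta\rho}\ge c_\delta|Y|^p$ with $c_\delta>0$, so $Y$ can never be
positive. Therefore
$$
\int u_0\,e^{-\delta\rho}+\int_0^1\!\!\int|u(s)|^pe^{-\delta\rho}\,ds\le Y(1)\le0 ,
$$
and letting $\delta\to0$ contradicts \eqref{pos}.
\end{proof}

\end{document}
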